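\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{thrm1}{Theorem 1}
\newtheorem*{thrm2}{Theorem 2}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\inv}{^{-1}}
\newcommand{\pa}[1]{\langle #1\rangle}
\newcommand{\To}{\Rightarrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Exponentially long sigma-definite words]{Word reversing can produce exponentially long sigma-definite words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Handle reduction computes $\sigma$-definite representatives of braids. Each of its steps is a composition of word reversings and commutations, and its exponential upper bound rests on this fact. We prove that, for these transformations, the exponential bound is the true one. On $13$ strands, they turn certain words of length~$\ell$ into handle-free words of length~$2^{c\ell}$. The proof combines a short word that emits arbitrarily many loops with an exponentially large sublattice of~$B_4$ on eight generators. The complexity of handle reduction itself is not settled here.
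\end{abstract}

\maketitle

A braid word is called \emph{$\sigma$-definite} if its \emph{main} generator, the one of lowest index, occurs with one sign only. (Using the highest index, as in~\cite{F}, changes nothing up to a flip.) The ordering of braids rests on the existence of such representatives~\cite{D94,DDRW}. Fromentin~\cite{F} proved that, for a fixed number of strands, a word of length~$\ell$ always has a $\sigma$-definite equivalent of length~$O(\ell)$; see also~\cite{FP}. This says nothing about the words returned by handle reduction~\cite{D97b}, the usual way to compute such equivalents. That method is very fast in experiments, but the bounds established in~\cite{D97b} for its running time and for the length of its output are exponential.

These bounds are obtained by decomposing each reduction into three elementary transformations: right reversing, left reversing, and commutation of distant letters. We write $w\To w'$ when $w'$ can be obtained from~$w$ by a sequence of them. They confine a word to a finite region of the Cayley graph, and the number of reductions is then bounded in terms of the size of that region. To obtain a polynomial bound in this way, one would have to show that only polynomially many braids can be reached. Our main result says that this is false, and that exponentially many braids can be reached along one handle-free word.

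\begin{thrm1}
There is $c>0$ such that, for all $n\ge13$ and all large enough~$\ell$, there exist $n$-strand braid words $w,w'$ with the following properties: $w$ has length at most~$\ell$, we have $w\To w'$, and $w'$ is handle-free and contains its main generator at least $2^{c\ell}$ times.

Conversely, a handle-free word obtained from an $n$-strand word of length~$\ell$ has length at most $(n!)^{2\ell}$.
\end{thrm1}

So no argument that applies to all sequences of reversings and commutations can give a subexponential bound for the output of handle reduction.

Two earlier papers come close to this question. Dehornoy~\cite{D07} showed that exponentially long $\sigma$-definite words can be drawn among the divisors of~$\Delta_n^d$. This rules out using that whole region, but it does not say whether such words can be reached from a short one. Dehornoy and Wiest~\cite{DW} studied the words that can be reached. They showed that, when all monotone braid relations are allowed, freely reduced words can grow without bound. They then proposed to allow reversings and commutations only, and conjectured a linear bound on length in that setting. The long words in their examples circulate among finitely many braids. By contrast, the prefixes of a handle-free word represent pairwise distinct braids, so Theorem~1 requires exponentially many braids to be created.

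These braids come from the following property of the prefix ordering.

\begin{thrm2}
There is $c>0$ such that, for every large enough~$R$, there exist eight braids in~$B_4$, of length~$O(R)$, that generate under gcd and lcm a lattice with at least $2^{cR}$ elements.
\end{thrm2}

The limits of the result should be stated plainly. Our derivations use reversings that are not parts of handle reductions. Therefore Theorem~1 gives no lower bound for handle reduction itself, and we do not decide whether that algorithm is polynomial on a fixed number of strands. Also, as in handle reduction, we do not require the intermediate words to be freely reduced.

The argument runs as follows. Reversing computes gcd's and lcm's. On large powers of Dehn twists, these operations imitate, up to a bounded error, the construction of a curve from others that it must avoid. Iterating this construction gives Theorem~2. The idea is that of the rigid expansions of Aramayona--Leininger and Hern\'andez Hern\'andez~\cite{AL,H}. However, reversing consumes its operands, so exponentially many copies of the eight generators are needed. We build a word of length~$O(R)$, called the pump, that emits a loop through any chosen generator and returns to its initial form. The trivial loops $\sigma\sigma\inv$ produced in~\cite[Section~2]{DW} are a prototype for this. The main difficulty is to bring a long loop out of the pump without using the relation $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$.

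Section~\ref{S:Paths} translates the transformations into lattice terms. Theorem~2 is proved in Section~\ref{S:Twists}. Section~\ref{S:Stairs} constructs the exit of the pump, and Section~\ref{S:Pump} the pump itself. Theorem~1 is deduced in Section~\ref{S:Main}.

\section{Reversing and paths}\label{S:Paths}

We first recall the transformations, and we record how they act on the braids that a word goes through.

\subsection{The transformations}

\emph{Right reversing} replaces a subword $\sigma_i\inv\sigma_j$ with the empty word if $i=j$, with $\sigma_j\sigma_i\sigma_j\inv\sigma_i\inv$ if $|i-j|=1$, and with $\sigma_j\sigma_i\inv$ otherwise. \emph{Left reversing} is the same rule with all exponents changed in sign. A \emph{commutation} replaces $(\sigma_i\sigma_j)^{\pm1}$ with $(\sigma_j\sigma_i)^{\pm1}$, for $|i-j|\ge2$.

For $x,y$ in~$B_n$, we write $x\le y$ if $x\inv y$ is a positive braid. This ordering is a lattice~\cite{Gar,EM}, with meet~$\wedge$ and join~$\vee$. It is preserved by left multiplications and by right multiplication by the half-twist~$\Delta$. It is reversed by the automorphism $\mu\colon\sigma_i\mapsto\sigma_i\inv$. For positive braids, an equality $xy'=yx'$ displays $x\vee y$ exactly when $x'$ and~$y'$ have no nontrivial common right divisor.

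A \emph{handle} is a word $\sigma_i^ev\sigma_i^{-e}$, with $e=\pm1$, in which $v$ only involves generators of index larger than~$i$. A word is \emph{handle-free} if no subword is a handle. A nonempty handle-free word is $\sigma$-definite. It is called \emph{$\sigma_i$-positive} if its main generator is~$\sigma_i$ and occurs positively, and a braid is $\sigma_i$-positive if it has such an expression. We use three known facts.

\begin{enumerate}
\item[(F1)] \cite{D97a} For positive words $u,v$, the word $u\inv v$ right reverses to a word $v'{u'}\inv$ with $u',v'$ positive, and $uv'$ represents $u\vee v$. The image of this statement under~$\mu$ holds for left reversing.
\item[(F2)] \cite{D97b,DW,DDRW} Handle reduction transforms every word~$w$ into a handle-free word~$w'$, and we have $w\To w'$. Reducing a $\sigma_j$-handle leaves all letters of index less than~$j$ unchanged and creates none.
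\item[(F3)] \cite{D94} A $\sigma$-definite word does not represent~$1$.
\end{enumerate}

By (F2) and (F3), a word representing~$1$ can be transformed into the empty word. A word representing a $\sigma_i$-positive braid can be transformed into a $\sigma_i$-positive word.

\subsection{Paths}

Once an origin is chosen, a word describes a path in the Cayley graph.

\begin{defi}
Let $x_0,\dots,x_r$ be braids such that any two consecutive ones are comparable. A word has \emph{form} $\pa{x_0,\dots,x_r}$ if it is a product $w_1\cdots w_r$, where $w_k$ represents $x_{k-1}\inv x_k$ and is a positive or a negative word. For two forms, $\pa{x_0,\dots,x_r}\To\pa{y_0,\dots,y_s}$ means that every word of the first form can be transformed into some word of the second form.
\end{defi}

A term that lies between its two neighbours may be omitted from a form.

\begin{lemm}[flip]\label{L:Flip}
For $a_r\ge\dots\ge a_0=b_0\le\dots\le b_s$, we have
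\[
\pa{a_r,\dots,a_0,b_1,\dots,b_s}\To\pa{a_r\vee b_0,\dots,a_r\vee b_s,\ a_{r-1}\vee b_s,\dots,a_0\vee b_s}.
\]
The same holds with the inequalities reversed and $\wedge$ in place of~$\vee$.
\end{lemm}

\begin{proof}
For $r=s=1$, this is~(F1). In general, apply that case to each square of the grid $(a_i\vee b_j)$.
\end{proof}

Commutations are used through the following observation. Suppose $x\inv y$ is positive and lies in the subgroup generated by several families of generators, with distinct families commuting. Then every positive word for $x\inv y$ uses letters of these families only. So we can \emph{reshuffle} it, that is, interleave the families in any way while keeping the order inside each of them. The same applies to negative words.

\subsection{Cables}

Divide the strands into three consecutive blocks. For $\beta$ in~$B_3$, let $\widehat\beta$ be the braid obtained by replacing the strands of~$\beta$ with parallel cables of the corresponding widths. The next lemma is a variant of results in~\cite{LL,GM}.

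\begin{lemm}\label{L:Cable}
Let $x_1,x_2,x_3$ range over the braid groups of the three blocks. The map $(x_1,x_2,x_3,\beta)\mapsto x_1x_2x_3\widehat\beta$ is a lattice embedding of the product into~$B_n$.
\end{lemm}

\begin{proof}
Forgetting strands shows that the map is injective. It preserves the ordering, and a left translation only permutes the widths. In the product, joins are computed by filling grids with squares $st'=ts'$, where $s,t$ are generators. So it suffices to see that the image of each such square is an lcm in~$B_n$.

This is clear if $s$ and~$t$ both lie inside cables. In a crossing of one cable with one or two others, the only right-dividing generator lies at a boundary between cables. Hence it is distinct from any generator inside a cable. For $\widehat{\sigma_2\sigma_1}$ and $\widehat{\sigma_1\sigma_2}$, the two boundaries are different. So the images of $s'$ and~$t'$ have no common right divisor. For meets, apply~$\mu$.
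\end{proof}

\section{Twists}\label{S:Twists}

From now on $R$ is a large integer, and \emph{bounded} means bounded independently of~$R$.

\subsection{Coarse comparison}

Write $x\lesssim y$ if $x\le y\Delta^r$ holds with $r$ bounded, and $x\approx y$ if we have both $x\lesssim y$ and $y\lesssim x$. Let $d(x,y)$ be the least $r\ge0$ satisfying $x\le y\Delta^r$ and $y\le x\Delta^r$. This is a left-invariant distance, and $\vee$ and~$\wedge$ are $1$-Lipschitz for the maximum of the distances of their arguments.

If $b$ has bounded length, we have $xb\approx x$. Hence conjugation by a fixed braid preserves~$\lesssim$ and commutes with $\vee$ and~$\wedge$ up to~$\approx$.

Label the strands by their initial positions. Forgetting some of them preserves $\le$ and~$\lesssim$. In particular, $x\lesssim y$ implies that the crossing number of any two strands in~$x$ exceeds the one in~$y$ by at most a bounded amount. If we have $x\lesssim y$ and the exponent sum of~$y$ exceeds that of~$x$ by at most a bounded amount, then we have $x\approx y$.

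We view braids as mapping classes of a punctured disc. For a subdisc~$C$, let $\tau_C$ be the positive Dehn twist along its boundary, and put $[C]=\tau_C^R$. For an arc~$\gamma$ between two punctures, $\tau_\gamma$ and~$[\gamma]$ refer to a regular neighbourhood of~$\gamma$. If $C$ is round and encloses the interval~$I$ of punctures, we have $[C]=\Delta_I^{2R}$.

Coarse relations between twists may be checked after the discs have been made round by a fixed conjugation. For instance, for disjoint discs $C_1,\dots,C_k$ inside a disc~$C$, we obtain
\begin{equation}\label{E:Nested}
[C_1]\cdots[C_k]\lesssim[C].
\end{equation}

\begin{lemm}\label{L:Joins}
Let $k>0$ be even.

$(i)$ In $B_n$, we have $\sigma_1^k\vee\dots\vee\sigma_{n-1}^k=\Delta^k$.

$(ii)$ In $B_3$, we have $\Delta^k\sigma_1^{-k}\vee\Delta^k\sigma_2^{-k}=\Delta^k$.

$(iii)$ In $B_3$, the braid $\sigma_1^k\vee\Delta^k\sigma_2^{-k}$ is $\Delta^k$ or $\Delta^k\sigma_2\inv$.
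\end{lemm}

\begin{proof}
$(i)$ The join divides~$\Delta^k$. If it were smaller, it would divide some $\Delta^k\sigma_j\inv$, which equals $\sigma_j\inv\Delta^k$. We would get $\sigma_j^{k+1}\le\Delta^k$, whereas two strands cross only $k$ times in~$\Delta^k$.

$(ii)$ The braids $\sigma_1^k$ and $\sigma_2^k$ have no common right divisor.

$(iii)$ The join has the form $\Delta^k\sigma_2^{-j}$ with $j\ge0$, and then $\sigma_2^j\sigma_1^k\le\Delta^k$ holds. For $j\ge1$, the greedy normal form of $\sigma_2^j\sigma_1^k$ has $j+k-1$ factors. Hence we have $j\le1$.
\end{proof}

\subsection{A large sublattice}

Let $Z$ be a disc whose four punctures $P_1,\dots,P_4$ are the vertices of a square. We identify $B_4$ with its mapping class group so that $\sigma_i$ is the half-twist along the side $P_iP_{i+1}$. Collapsing the boundary to a point~$\infty$ gives a sphere with five marked points. In this subsection, an \emph{arc} joins two distinct marked points.

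If $\gamma$ joins two punctures, put $t_\gamma=\tau_\gamma$. If $\gamma$ ends at~$\infty$, put $t_\gamma=\tau_Z\tau_H\inv$, where $H$ is the disc that avoids~$\gamma$ and contains the three other punctures. In both cases, put $t^*_\gamma=\tau_Zt_\gamma\inv$.

\begin{lemm}\label{L:Third}
Assume that the arcs $\gamma,\delta$ meet only in one common endpoint. Let $\eta$ be the unique arc that avoids them and joins the two remaining marked points. Then we have
\[
t_\gamma^R\vee t_\delta^R\approx(t^*_\eta)^R
\qquad\text{and}\qquad
(t^*_\gamma)^R\wedge(t^*_\delta)^R\approx t_\eta^R.
\]
\end{lemm}

\begin{proof}
Up to conjugation and to exchanging $\gamma$ and~$\delta$, there are three cases, according to the position of~$\infty$.

If $\infty$ is not on $\gamma\cup\delta$, take $t_\gamma=\sigma_1^2$ and $t_\delta=\sigma_2^2$. Then we have $t_\eta^*=\Delta_3^2$, and Lemma~\ref{L:Joins}$(i)$ applies.

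If $\infty$ is an end of $\gamma\cup\delta$, use cables of widths $1,1,2$. Then $t_\gamma$, $t_\delta$ and~$t^*_\eta$ are the cablings of $\Delta_3^2\sigma_2^{-2}$, $\sigma_1^2$ and~$\Delta_3^2$. Apply Lemmas~\ref{L:Cable} and~\ref{L:Joins}$(iii)$.

If $\infty$ is the common endpoint, use widths $1,2,1$. The three braids are the cablings of $\Delta_3^2\sigma_2^{-2}$, $\Delta_3^2\sigma_1^{-2}$ and~$\Delta_3^2$. Apply Lemmas~\ref{L:Cable} and~\ref{L:Joins}$(ii)$.

In each of these models, the order-reversing map $x\mapsto\Delta_4^{2R}\mu(x)$ exchanges $t^R$ and~$(t^*)^R$ for the three arcs. This gives the second formula.
\end{proof}

Consider a quadrilateral with distinct marked vertices $a,b,c,d$ and no marked point inside. Let $f$ be the fifth point. The pairs $(ab,bc)$ and $(cd,da)$ determine the arcs $df$ and~$bf$ outside the quadrilateral. These in turn determine the diagonal~$ac$. So Lemma~\ref{L:Third} gives
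\begin{equation}\label{E:Diagonal}
t_{ac}^R\approx(t_{ab}^R\vee t_{bc}^R)\wedge(t_{cd}^R\vee t_{da}^R).
\end{equation}

The \emph{wheel}~$W$ consists of the four \emph{sides} $P_iP_{i+1}$ (indices mod~$4$) and the four radial \emph{spokes} $P_i\infty$. The next statement implies Theorem~2.

\begin{prop}\label{P:Lattice}
For each $\gamma$ in~$W$, let $x_\gamma$ be a braid satisfying $x_\gamma\approx t_\gamma^R$. There is $c>0$ such that, for $R$ large, the sublattice~$L$ of~$B_4$ generated by the $x_\gamma$ has at least $2^{cR}$ elements.
\end{prop}

\begin{proof}
Let $s$ be a half-twist along $P_1P_2$. By symmetry, we may assume that it moves $P_1$ along the outer side of the square. It fixes the sides $P_1P_2$, $P_3P_4$ and the spokes at $P_3,P_4$. It acts on the four other arcs of~$W$ as follows.
\begin{itemize}
\item $P_1\infty$ goes to $P_2\infty$.
\item $P_2P_3$ goes to the diagonal $P_1P_3$ of the square.
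\item $P_4P_1$ goes to the diagonal $P_4P_2$ of the quadrilateral $P_4P_1P_2\infty$.
\item $P_2\infty$ goes to the diagonal $P_1\infty$ of the quadrilateral $P_1P_2\infty P_3$, whose last side is the diagonal $P_3P_1$ obtained above.
\end{itemize}
By~\eqref{E:Diagonal}, each $t_{s\gamma}^R$ is therefore at bounded distance from a fixed lattice expression in the $t_\delta^R$ with $\delta\in W$. The same holds for the half-twist along $P_2P_3$.

Now we have $gs\,t_\gamma^R=g\,t_{s\gamma}^R\,s$. Hence there is a constant~$C$ with the following property: if all $g\,t_\gamma^R$ with $\gamma\in W$ lie within distance~$r$ of~$L$, then all $gs\,t_\gamma^R$ lie within distance $r+C$ of~$L$, for $s=\sigma_1$ and $s=\sigma_2$. By induction, $g\sigma_1^{2R}$ lies within distance $r_0+C|g|$ of~$L$ for every positive word~$g$ in $\sigma_1,\sigma_2$, with $r_0$ bounded.

Put $x=\sigma_1^2$ and $y=\sigma_2^2$. Let $g$ range over the $2^k$ products of $k$ factors, each equal to $y$ or to~$xy$. For $g\ne g'$, the reduced form of $g\inv g'$ begins with~$y\inv$ and ends with~$y$. So $x^{-R}g\inv g'x^R$ has reduced length at least~$2R$. The group generated by $x,y$ maps isomorphically onto a free subgroup of finite index in $B_3/\langle\Delta_3^2\rangle$, so it is undistorted there. Forgetting the fourth strand, we deduce $d(gx^R,g'x^R)\ge\kappa R$ for some constant $\kappa>0$.

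If $2(r_0+4Ck)<\kappa R$ holds, the $2^k$ braids $gx^R$ are thus approximated by pairwise distinct elements of~$L$. This allows $k$ to be proportional to~$R$.
\end{proof}

\section{Staircases}\label{S:Stairs}

We now work in~$B_{13}$, with the three blocks $Y=\{1,\dots,8\}$, $Z=\{9,\dots,12\}$ and $\{13\}$. The braid groups of the first two are denoted by $B_Y$ and~$B_Z$. We write $(y,z,\beta)$ for $yz\widehat\beta$. By Lemma~\ref{L:Cable}, meets and joins of such triples are computed coordinatewise.

Our aim is a word through which positive and negative $Z$-words can both be moved. The difficulty is that a positive $Z$-word cannot directly pass a positive crossing of its cable. We therefore arrange that every crossing can temporarily be replaced with one that does not involve~$Z$.

\subsection{A grid of three-strand braids}

Let $K$ be an odd positive integer. In~$B_3$, put $X_i=\sigma_i^K$ and $X_i^*=X_i\inv\Delta^K$. As $K$ is odd, we also have $X_1^*X_2=X_2^*X_1=\Delta^K$. Define
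\[
(h_k,v_k)=(X_1,X_2),\ (X_2^*,X_1^*),\ (X_2,X_1),\ (X_1^*,X_2^*)
\quad\text{for }k\equiv0,1,2,3 \pmod4.
\]
Then $h_kv_{k+1}=v_kh_{k+1}=\Delta^K$ holds for every~$k$. So we can define $V\colon\mathbb Z^2\to B_3$ by
\[
V(0,0)=1,\qquad V(i+1,j)=V(i,j)\,h_{i+j},\qquad V(i,j+1)=V(i,j)\,v_{i+j}.
\]
Call an edge of this grid \emph{$Z$-free} if it is a power of a crossing of the two cables other than~$Z$. The letters of its cabling then commute with those inside~$Z$.

\begin{lemm}\label{L:Grid}
$(i)$ The map $V$ preserves meets and joins.

$(ii)$ The edge from $(i,j)$ to $(i+1,j)$ is $Z$-free for $j-i\equiv2\pmod6$. The edge from $(i,j)$ to $(i,j+1)$ is $Z$-free for $j-i\equiv4\pmod6$.
\end{lemm}

\begin{proof}
$(i)$ The braids $X_1,X_2$ have no common divisor on either side. Neither do $X_1^*,X_2^*$. Indeed, $\sigma_i^{K+1}$ does not divide~$\Delta^K$, so $\sigma_i$ is not a left divisor of~$X_i^*$ and $\sigma_{3-i}$ is not a right divisor of it. So each unit square is both a meet square and a join square, and the same follows for each rectangle.

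$(ii)$ Denote the last block by~$e$. At $(0,j)$, for $j=0,\dots,6$, the order of the cables is
\[
YZe,\quad YeZ,\quad ZYe,\quad YZe,\quad ZeY,\quad ZYe,\quad eZY.
\]
So the edge $h_2=X_2$ from $(0,2)$ and the edge $v_4=X_2$ from $(0,4)$ are $Z$-free. A translation by $(1,1)$ or by $(0,6)$ reverses the order of the cables and exchanges the indices $1$ and~$2$ in the labels. Hence it preserves $Z$-freeness.
\end{proof}

\subsection{Moving along a staircase}

Put $y_0=(\sigma_1\sigma_3\sigma_5\sigma_7)^K$. For $z$ in~$B_Z$, put
\[
V_z(i,j)=(y_0,z,V(i,j))\qquad\text{and}\qquad E(z)=V_z(-5,7).
\]
A \emph{staircase} to $(0,j_0)$ is a sequence of points from $(-5,7)$ to $(0,j_0)$ made of \emph{horizontal} steps $(i,j)\to(i+1,j)$ and \emph{vertical} steps $(i,j)\to(i,j-1)$. Applying $V_z$ gives a form, called a staircase of \emph{level}~$z$. Horizontal steps give positive words, and vertical steps give negative ones. By Lemmas~\ref{L:Flip} and~\ref{L:Grid}, staircases with the same end and the same level can be transformed into one another.

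\begin{lemm}\label{L:Move}
Let $j_0\in\{0,1,2\}$. Consider a staircase to $(0,j_0)$ whose level is $z_0$ before some step and $z_1$ after it. Assume that this step is horizontal and $z_0\le z_1$ holds, or that it is vertical and $z_0\ge z_1$ holds. Then this form can be transformed into $\pa{E(z_0),E(z_1)}$ followed by a staircase of level~$z_1$.
\end{lemm}

\begin{proof}
Assume that the step goes from column~$i$ to column $i+1$. Give level~$z_0$ to the columns up to~$i$ and level~$z_1$ to the others. The resulting map from the rectangle to~$B_{13}$ still preserves meets and joins. So we can pass to any other staircase.

Choose $j$ in $\{2,\dots,7\}$ with $j-i\equiv2\pmod6$, and take the staircase whose horizontal steps all lie in row~$j$. The distinguished step is now the product of a positive $Z$-word and a $Z$-free word. Reshuffling gives
\[
\pa{V_{z_0}(i,j),V_{z_1}(i+1,j)}\To\pa{V_{z_0}(i,j),V_{z_1}(i,j),V_{z_1}(i+1,j)}.
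\]
For $i>-5$, we count the $Z$-word as a part of the preceding horizontal step, and we use induction. For $i=-5$, only vertical steps precede the $Z$-word, and a flip brings it to the beginning.

The vertical case is symmetric. The step is $Z$-free in one of the six columns $-5,\dots,0$, and we take the staircase whose vertical steps all lie in that column.
\end{proof}

The lemma also applies to a positive or negative $Z$-word placed after a staircase. Indeed, we can make the last step horizontal or vertical accordingly, and count the $Z$-word as a part of it.

\section{The pump}\label{S:Pump}

We now attach to a staircase a word that creates $Z$-loops.

\subsection{Construction}

Let $D$ be the round disc containing the first twelve punctures. It is convenient to draw it differently. Place the square $P_1P_2P_3P_4$ and the disc~$Z$ at the centre. Outside~$Z$, place two punctures $Q_i^-,Q_i^+$ close to each other, one on each side of the ray through~$P_i$. They form an octagon $Q_1^+Q_2^-Q_2^+Q_3^-Q_3^+Q_4^-Q_4^+Q_1^-$.

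Let $Y$ be a thin neighbourhood of the boundary of this octagon with the side $Q_1^-Q_1^+$ removed. A homeomorphism makes $Y$ and~$Z$ round, with the seven remaining sides corresponding to $\sigma_1,\dots,\sigma_7$. We use the following notation:
\begin{itemize}
\item $\gamma_i$ is the side $Q_i^+Q_{i+1}^-$, which corresponds to $\sigma_{2i-1}$;
\item $T_i$ is a thin neighbourhood of the triangle $P_iQ_i^-Q_i^+$;
\item $H_i\subset Z$ is a thin neighbourhood of the triangle formed by the $P_j$ with $j\ne i$.
\end{itemize}

The discs $T_i$ are pairwise disjoint. So we can fix a positive braid~$g$ on the first twelve strands satisfying $\tau_{T_i}=g\Delta_{I_i}^2g\inv$ for each~$i$, where $I_i=\{3i-2,3i-1,3i\}$. Fix an odd integer $k_0$ that is at least the length of~$g$, and put $K=2R+k_0$. Define
\[
p=g\,\Delta_{I_1}^{2R}\Delta_{I_2}^{2R}\Delta_{I_3}^{2R}\Delta_{I_4}^{2R},
\qquad z^+=\Delta_Z^K,\qquad J^+=V_{z^+}(0,2).
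\]
The choice of~$K$ gives
\begin{equation}\label{E:Roof}
p\le\Delta_D^K=(\Delta_Y^K,z^+,V(1,0)).
\end{equation}
Finally, put
\[
m=p\wedge y_0z^+\qquad\text{and}\qquad a=(J^+\vee g)\wedge p.
\]
As $m$ divides $y_0z^+$, it is the product of a divisor of~$y_0$ and a divisor of~$z^+$. We denote the latter by~$o$, and we put $u=y_0\,o=V_o(0,0)$.

\begin{lemm}\label{L:Small}
We have $J^+\wedge p=m$, $m\le a$ and $g\le a\le p$. The braids $m$ and~$a$ have bounded length.
\end{lemm}

\begin{proof}
By Lemmas~\ref{L:Cable} and~\ref{L:Grid}, we have $J^+\wedge\Delta_D^K=y_0z^+$. With~\eqref{E:Roof}, this gives $J^+\wedge p=m$. The inequalities follow from the definition of~$a$.

In~$p$, the crossing number of two strands is bounded unless they start in the same~$T_i$. In~$m$, two strands can cross only if both start in~$Z$ or if they start at the ends of some~$\gamma_i$. No such pair lies in one~$T_i$. As we have $1\le m\le p$, the length of~$m$ is bounded.

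Lastly, $g\le\Delta^{k_0}$ implies $J^+\vee g\le J^+\Delta^{k_0}$. Hence we have $a\le(J^+\wedge p)\Delta^{k_0}=m\Delta^{k_0}$.
\end{proof}

\begin{defi}
A \emph{pump} is a word consisting of a staircase of level~$o$ to $(0,0)$ followed by a word of form $\pa{u,m,a,p}$. We say that a braid $z\ge o$ of~$B_Z$ is \emph{available} if every pump can be transformed into a word of form $\pa{E(o),E(z),E(o)}$ followed by a pump.
\end{defi}

A pump is a path from $E(o)$ to~$p$, and its length is~$O(R)$.

\subsection{One cycle}

Choose $S\subseteq\{1,2,3,4\}$ and a braid~$b$ with $m\le b\le u$. Put
\[
q=a\vee g\prod_{i\in S}\Delta_{I_i}^{2R},\qquad J=V_o(0,2),\qquad J_1=V_o(0,1).
\]
By~\eqref{E:Roof}, we have
\[
J\le J\vee q\le(\Delta_Y^K,z^+,V(1,2)).
\]
The edge from $(0,2)$ to $(1,2)$ is $Z$-free. So $J\inv(J\vee q)$ is the product of a positive $Z$-word and a positive word on the nine other strands. Let $J'$ be the product of~$J$ and this $Z$-word. We have
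\begin{equation}\label{E:Tip}
J'=(J\vee q)\wedge J^+=V_{z'}(0,2)
\qquad\text{and}\qquad
J\vee q\le(\Delta_Y^K,z',V(1,2))
\end{equation}
for some $z'$ with $o\le z'\le z^+$. Put also $z''=(b\vee q)\wedge z^+$.

\begin{prop}\label{P:Cycle}
The braids $z'$ and $z''$ are available.
\end{prop}

\begin{proof}
Start with a pump, and make its staircase end with $\pa{J,J_1,u}$. The word from $u$ to~$m$ involves only $\sigma_1,\sigma_3,\sigma_5,\sigma_7$. By $g\le a\le p$, the word from $a$ to~$p$ involves only the four commuting families attached to the~$I_i$. So reshuffling gives $\pa{u,b,m,a,q,p}$. The final part $\pa{q,p}$ is not touched below.

\emph{Going up.} A flip gives
\[
\pa{J,J_1,u,b,m,a,q}\To\pa{J,\ J\vee a,\ J\vee q,\ J_1\vee q,\ u\vee q,\ b\vee q,\ q}.
\]
In the part from $J$ to $J\vee q$, we bring all letters of~$Z$ to the front. This yields $\pa{J,J',J'\vee a,J\vee q}$. By Lemma~\ref{L:Move}, we move $\pa{J,J'}$ through the staircase. The word now begins with $\pa{E(o),E(z')}$, followed by a staircase of level~$z'$ ending at~$J'$.

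\emph{Going down.} We flip the part between $J'$ and~$q$, which gives
\[
\pa{J',\ J'\wedge(J_1\vee q),\ J'\wedge(u\vee q),\ J'\wedge(b\vee q),\ J'\wedge q,\ (J'\vee a)\wedge q,\ q}.
\]
Let us identify these braids. By Lemma~\ref{L:Small}, we have
\[
m\le J'\wedge q\le J^+\wedge p=m
\qquad\text{and}\qquad
a\le(J'\vee a)\wedge q\le(J^+\vee g)\wedge p=a.
\]
So the last three terms are $m,a,q$, exactly as at the start.

For $j=0,1$, the braid $J'\wedge(V_o(0,j)\vee q)$ lies above $V_o(0,j)$. By~\eqref{E:Roof}, it lies below $J'\wedge(\Delta_Y^K,z^+,V(1,j))$, which is $V_{z'}(0,j)$. Hence the second and third terms are $V_{z_1}(0,1)$ and $V_{z_0}(0,0)=y_0z_0$, with $z'\ge z_1\ge z_0\ge o$.

The fourth term lies between $m$ and $y_0z_0$, so it is the product of a $Y$-part and a $Z$-part. By~\eqref{E:Tip}, we have $z''\le J'$, so this $Z$-part is $(b\vee q)\wedge z^+=z''$. Reshuffling the word from $y_0z_0$ to~$m$, we obtain
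\[
\pa{V_{z'}(0,2),\ V_{z_1}(0,1),\ V_{z_0}(0,0),\ V_{z''}(0,0),\ u,\ m,\ a,\ q,\ p}.
\]
Four successive applications of Lemma~\ref{L:Move} carry the decreases of level to the beginning of the staircase. The result is a word of form
\[
\pa{E(o),E(z'),E(z''),E(o)}
\]
followed by a pump. Omitting $E(z'')$ shows that $z'$ is available. A flip at $E(z')$ shows that $z''$ is available.
\end{proof}

\subsection{What the pump emits}

We identify $B_Z$ with the group~$B_4$ of Section~\ref{S:Twists}. Let $\varphi$ be the map that forgets the strands not starting in~$Z$. It shows that $\approx$ has the same meaning in $B_Z$ and in~$B_{13}$.

\begin{prop}\label{P:Wheel}
For each arc $\gamma$ of the wheel, some braid $x_\gamma\approx t_\gamma^R$ with $o\le x_\gamma\le z^+$ is available.
\end{prop}

\begin{proof}
By Lemma~\ref{L:Small}, we always have $q\approx\prod_{i\in S}[T_i]$.

\emph{Sides.} Let $\gamma=P_iP_{i+1}$. Take $S=\{i,i+1\}$ and $b=m\vee\sigma_{2i-1}^K$, so that $b\approx[\gamma_i]$ holds. Let $C$ be a regular neighbourhood of $T_i\cup\gamma_i\cup T_{i+1}$. It is a disc with six punctures. It can be made round so that $T_i$ and~$T_{i+1}$ are its first and last triples and $\gamma_i$ is the middle arc. Lemma~\ref{L:Joins}$(i)$ then gives $b\vee q\approx[C]$.

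The quadrilateral $P_iQ_i^+Q_{i+1}^-P_{i+1}$ has no puncture inside, so $\gamma$ is isotopic into~$C$. By~\eqref{E:Nested}, we deduce
\[
[\gamma]\lesssim[C]\wedge[Z]\approx z''\lesssim[C].
\]
The only punctures of~$Z$ in~$C$ are $P_i$ and~$P_{i+1}$. Comparing crossing numbers with those of~$[C]$, we see that the positive braid~$z''$ has length at most $2R+O(1)$. As the exponent sum of~$[\gamma]$ is~$2R$, we conclude $z''\approx[\gamma]=t_\gamma^R$.

\emph{Spokes.} Let $\gamma=P_i\infty$, so that we have $t_\gamma^R=[Z][H_i]\inv$. Take $S=\{i\}$ and $b=m$. By construction, $z'$ is $\varphi(J\vee q)$.

The discs $T_i$ and~$H_i$ are disjoint. So \eqref{E:Nested} gives
\[
q\lesssim[D][H_i]\inv=(\Delta_Y^{2R},\,t_\gamma^R,\,\sigma_1^{2R}).
\]
Taking the join with~$J$ and applying~$\varphi$, we find $z'\lesssim o\vee t_\gamma^R\approx t_\gamma^R$.

For the other inequality, put $\Omega=(\Delta_Y^K,z',V(1,2))$. It lies above~$q$ by~\eqref{E:Tip}. It also lies above $[D][Z]\inv=(\Delta_Y^{2R},1,\sigma_1^{2R})$. Let $\delta$ be the edge $P_iQ_i^+$ of~$T_i$, and let $Z'$ be a regular neighbourhood of $Z\cup\delta$. By~\eqref{E:Nested}, we have
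\[
\Omega\gtrsim[\delta]\vee[Z'][Z]\inv.
\]
Make $Z'$ round with the three cables $Q_i^+$, $P_i$, $H_i$ in this order. The two braids on the right become the cablings of $\sigma_1^{2R}$ and $\Delta_3^{2R}\sigma_2^{-2R}$. Lemmas~\ref{L:Cable} and~\ref{L:Joins}$(iii)$ give $\Omega\gtrsim[Z'][H_i]\inv$. Applying~$\varphi$, we obtain $z'\gtrsim[Z][H_i]\inv=t_\gamma^R$.
\end{proof}

\section{The main result}\label{S:Main}

It remains to combine the emitted loops, and to arrange the resulting braids along a $\sigma$-positive word.

\subsection{Combining loops}

\begin{lemm}\label{L:Closed}
The available braids form a sublattice of~$B_Z$.
\end{lemm}

\begin{proof}
Assume that $x$ and~$x'$ are available. The map~$E$ is a lattice embedding, and we omit it from the notation. Running the pump twice produces $\pa{o,x,o,x',o}$. A flip gives $\pa{o,x,x\vee x',x',o}$, so $x\vee x'$ is available. A second flip gives $\pa{o,x,x\wedge x',x',o}$. Flips at $x$ and~$x'$ then give $\pa{o,x\wedge x',o}$.
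\end{proof}

\begin{lemm}\label{L:Chain}
Every set of $N$ elements of~$B_4$ contains a sequence $x_1,\dots,x_M$, with $M\ge N^{1/3}$, such that all the quotients $x_j\inv x_{j+1}$ are $\sigma_i$-positive for one and the same~$i$.
\end{lemm}

\begin{proof}
Let $G_i$ be the subgroup generated by the $\sigma_j$ with $j\ge i$, so that $G_1=B_4$ and $G_4=\{1\}$. For some $i\le3$, some left coset of~$G_i$ meets the set in at least $N^{1/3}$ distinct left cosets of~$G_{i+1}$. Choose one element of the set in each of them. By~(F2), the quotient of two chosen elements is $\sigma_i$-positive or has a $\sigma_i$-positive inverse. By~(F3), this defines a linear ordering of the chosen elements. List them increasingly.
\end{proof}

\subsection{Proof of Theorem 1}

For the lower bound, it suffices to treat $n=13$. By Propositions~\ref{P:Wheel} and~\ref{P:Lattice} and Lemma~\ref{L:Closed}, there are at least $2^{c_1R}$ available braids between $o$ and~$z^+$, for some constant $c_1>0$. By Lemma~\ref{L:Chain}, we can choose among them $x_1,\dots,x_M$, with $M\ge2^{c_1R/3}$, such that all $x_j\inv x_{j+1}$ are $\sigma$-positive with the same main generator. The braid $E(x_j)\inv E(x_{j+1})$ is this quotient with its indices shifted by a fixed amount. So all these braids are $\sigma_i$-positive for one and the same~$i$.

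Let $w$ be the concatenation of a shortest path from $E(x_1)$ to $E(o)$, a pump, and a shortest path from $p$ to $E(x_M)$. All the braids involved have length~$O(R)$, and so does~$w$.

Let the pump emit loops through $E(x_1),\dots,E(x_M)$, in this order. We obtain
\[
w\To w_0w_1\cdots w_{M-1}w_M,
\]
where $w_0$ and~$w_M$ represent~$1$, and $w_j$ represents $E(x_j)\inv E(x_{j+1})$ for $0<j<M$. By (F2) and~(F3), we can erase $w_0$ and~$w_M$, and make every other~$w_j$ $\sigma_i$-positive.

The resulting word is $\sigma_i$-positive and contains at least $M-1$ letters~$\sigma_i$. Its remaining handles all have index larger than~$i$. By~(F2), reducing them leaves the letters~$\sigma_i$ unchanged, and it ends with a handle-free word~$w'$. Taking $R$ proportional to~$\ell$ proves the first assertion.

For the upper bound, let $w$ be any word of length~$\ell$, traced from~$1$. Its path stays between $\Delta^{-\ell}$ and~$\Delta^\ell$. An elementary transformation only introduces braids that lie between the meet and the join of the three braids on the subword it replaces. So every word obtained from~$w$ stays in the same interval, which has at most $(n!)^{2\ell}$ elements. Every nonempty subword of a handle-free word is $\sigma$-definite. Hence, by~(F3), such a word never visits the same braid twice, and its length is less than $(n!)^{2\ell}$.\qed

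\end{document}
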